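# Limit T-subspaces: a classification in characteristics 2 and 3, and one-parameter families in characteristic at least 5

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be an infinite field of characteristic $p>0$. For $p>2$, Gonçalves, Krasilnikov and Sviridova found a countably infinite list of limit T-subspaces of the free unital associative $F$-algebra and asked whether it is complete. We answer this question for every $p$. For $p=3$ the list is complete. For $p=2$ we construct the analogous list and prove it complete. For $p\ge5$ there are at least $|F|$ further limit T-subspaces, and hence uncountably many if $F$ is uncountable.

## 1. Introduction

Throughout, $F$ is an infinite field of characteristic $p>0$, and $A=F\langle x_0,x_1,\dots\rangle$ is the free unital associative algebra. A *T-space* (or T-subspace) is a subspace of $A$ stable under all endomorphisms. We write $\langle f\rangle$ for the T-space generated by $f$.

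A T-space is *limit* if it is not finitely generated but every strictly larger T-space is. By Zorn's lemma, every T-space that is not finitely generated lies in a limit one.

Commutators are left-normed. Let $T$ be the T-ideal generated by $[x_1,x_2,x_3]$. Let $M_k$ be the T-ideal generated by $T$ and $[x_1,x_2]\cdots[x_{2k-1},x_{2k}]$, with $M_0=A$. Put
$$D=T+[A,A],\qquad q(x,y)=x^{p-1}[x,y]y^{p-1},$$
$$z_j=x_0^p\prod_{i=1}^j q(x_{2i-1},x_{2i}),\qquad
q_k^{(s)}=\prod_{i=1}^k x_{2i-1}^{p^s-1}[x_{2i-1},x_{2i}]x_{2i}^{p^s-1}.$$
For $k\ge1$ define
$$C=D+\sum_{j\ge0}\langle z_j\rangle,\qquad
K_k=D+M_{k+1}+\sum_{0\le j<k}\langle z_j\rangle,\qquad
R_k=K_k+\sum_{s\ge1}\langle q_k^{(s)}\rangle .$$

### Known results

For $p>2$, $C$ is the space of central polynomials of the infinite-dimensional Grassmann algebra [1, 3, 9]. Brandão, Koshlukov, Krasilnikov and Silva [3] proved that it is limit. Gonçalves, Krasilnikov and Sviridova [8] proved, also for $p>2$, that $R_1,R_2,\dots$ are distinct limit T-spaces. (The description of $R_k$ above agrees with theirs by [8, §5].) Their Problem 1 asks whether $C,R_1,R_2,\dots$ are the only limit T-spaces.

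To my knowledge that problem has remained open, and no other limit T-spaces of $A$ were known. In the free algebra *without* unity, Kireeva [14] constructed a limit T-space in every positive characteristic.

### New results

**Theorem A.**

1. For every $p$, the T-spaces $C,R_1,R_2,\dots$ are pairwise distinct, and they are exactly the limit T-spaces containing $T$.
2. If $p=2$ or $p=3$, they are all the limit T-spaces of $A$.

**Theorem B.** If $p\ge5$, there are pairwise distinct limit T-spaces $V_c$, $c\in F\setminus\{0\}$, none of which contains $T$.

Thus Problem 1 of [8] has a positive answer for $p=3$ and a negative answer over every infinite field of characteristic $p\ge5$. The main theorem of [8] also holds for $p=2$.

Since $A$ has at most $|F|^{\aleph_0}$ subspaces, we obtain an exact count over fields such as $\mathbb F_p((t))$.

**Corollary.** If $|F|=2^{\aleph_0}$, the number of limit T-spaces of $A$ is $\aleph_0$ for $p\le3$ and $2^{\aleph_0}$ for $p\ge5$.

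### Method

We describe layers of $A$ by differential forms and tensor fields, a viewpoint due to Kapranov [12] and Feigin–Shoikhet [7]; see [2] for positive characteristic. The space $R_k$ corresponds to the only submodule of the $2k$-forms that is not finitely generated. For $p\ge5$, traces of generic $2\times2$ matrices give a second, independent map to $4$-forms. Linear combinations of the two maps produce the $V_c$.

Lemma 1 for forms of even degree and Lemma 4 are, for odd $p$, essentially known from work of Shchigolev [15] and Grishin–Tsybulya [10]; see also [4]. We give proofs valid for all $p$.

## 2. Differential forms and tensor fields

A *module* is a vector space with a linear action of the monoid of unital endomorphisms of $A$. T-spaces are the submodules of $A$, and $\langle v\rangle$ denotes the submodule generated by $v$.

All our modules are graded by multidegree, which we call *weight*. Since $F$ is infinite, submodules are graded and homomorphisms preserve weights. Also, if a substitution depends polynomially on a scalar $t$, the coefficient of each power of $t$ preserves every submodule.

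The *rank* of a nonzero module is the least number of nonzero entries in one of its weights. A submodule has *finite colength* if the quotient has finite length.

The Frobenius twist $M^{(1)}$ is the scalar extension of $M$ along $F\to F$, $c\mapsto c^p$. Twisting is exact and preserves absolute simplicity.

### 2.1. Forms

Let $O=F[x_0,x_1,\dots]$, and let $\Omega^j$ be the module of polynomial $j$-forms. Endomorphisms of $A$ act through their abelianizations.

Put $e_i=dx_i/x_i$. For a finite set $I$ of indices, write $x_I$ and $e_I$ for the corresponding ordered products. The component of $\Omega^j$ of weight $a$ is $x^a\Lambda^j(\operatorname{span}\{e_i:a_i>0\})$.

If $a=p^sa'$ with $a'\not\equiv0\pmod p$, we say that $a$ has *level* $s$ and put $\theta_a=\sum a'_ie_i$. The zero weight has level $\infty$. Define the following subspaces of $\Omega^j$:

- $B_s^j$, for $0\le s\le\infty$, is spanned by the $x^a\omega$ of level less than $s$ with $\theta_a\wedge\omega=0$.
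- $Z_s^j$, for $0\le s<\infty$, is the sum of $B^j_\infty$ and all components of level at least $s$.

We omit $j$ when it is clear. Since $d(x^a\omega)=x^a(\sum a_ie_i)\wedge\omega$, the spaces $B_1$ and $Z_1$ are the exact and the closed forms.

Cartier's theorem [13, Theorem 7.2] gives an isomorphism
$$(\Omega^j)^{(1)}\cong Z^j_1/B^j_1,\qquad
(f_0\,df_1\cdots df_j)^{(1)}\mapsto f_0^p\prod_{i=1}^j f_i^{p-1}df_i. \tag{1}$$
It commutes with substitutions and sends $(x^ae_I)^{(1)}$ to $x^{pa}e_I$. It therefore maps $B_s^{(1)}$ onto $B_{s+1}/B_1$ and $Z_s^{(1)}$ onto $Z_{s+1}/B_1$. By induction all $B_s$ and $Z_s$ are submodules, and
$$(Z_s/B_s)^{(1)}\cong Z_{s+1}/B_{s+1}. \tag{2}$$

**Lemma 1.** For $j\ge1$, the submodules of $\Omega^j$ are exactly
$$0=B_0\subset B_1\subset\cdots\subset B_\infty\subset\cdots\subset Z_1\subset Z_0=\Omega^j .$$
If $b_s=(x_1\cdots x_j)^{p^s}e_1\wedge\dots\wedge e_j$, then $B_{s+1}=\langle b_s\rangle$ and $Z_s=\langle x_0^{p^s}b_s\rangle$. The submodules of $O$ are $0$, $F$ and the $Z^0_s=\langle x_0^{p^s}\rangle$.

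*Proof.* Let $j\ge1$ and $r=p^s$. Let $w=x^a\omega\neq0$ have level at least $s$.

Renumber the variables so that $e_1\wedge\dots\wedge e_j$ occurs in $\omega$, and set the other variables equal to $1$. Then substitute $x_i\mapsto x_i+1$ and take the component of weight $(r,\dots,r)$. Lucas' theorem gives $\binom{a_i-1}{r-1}\equiv1\pmod p$, so $b_s\in\langle w\rangle$. In particular $b_t\in\langle b_s\rangle$ for $t\le s$.

The part of $B_\infty$ of level $s$ is spanned by the forms $x^a\theta_a\wedge e_I$, where $a=ra'$, $I\subseteq\operatorname{supp}a$ and $|I|=j-1$. Such a form is obtained from $b_s$ by substituting $x^{a'}/x_I$ and the variables $x_i$, $i\in I$. Hence $\langle b_s\rangle=B_{s+1}$. Similarly, monomial substitutions in $x_0^rb_s$ give every $x^ae_I$ of level at least $s$. Hence $\langle x_0^rb_s\rangle=Z_s$.

Now let $w$ have level exactly $s$. If $\theta_a\wedge\omega=0$, we have shown that $\langle w\rangle=B_{s+1}$.

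Otherwise, renumber so that $e_0\wedge\dots\wedge e_j$ occurs in $\theta_a\wedge\omega$, and set the other variables equal to $1$. This gives
$$x_0^{a_0}\cdots x_j^{a_j}\sum_i c_i\,e_{\{0,\dots,j\}\setminus \{i\}},\qquad \sum_i(-1)^ia_i'c_i\ne0 .$$
Translate the variables by $1$ and take the component of weight $(r,\dots,r)$. Since $\binom{a_i}{r}\equiv a_i'$, we obtain
$$(x_0\cdots x_j)^r\sum_i a_i'c_i\,e_{\{0,\dots,j\}\setminus \{i\}}\notin B_{s+1}.$$
In this weight $B_{s+1}$ has codimension one, and $B_{s+1}\subseteq\langle w\rangle$. So $x_0^rb_s\in\langle w\rangle$, and $\langle w\rangle=Z_s$.

Every submodule is a sum of modules $\langle w\rangle$, so it belongs to the stated chain. For $j=0$, the last computation shows that a monomial of finite level $s$ generates $Z_s^0$. ∎

We will use these consequences, for $j\ge1$.

- Every submodule of $\Omega^j$ other than $B_\infty$ is cyclic, and $B_\infty/B_1$ is not finitely generated.
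- A submodule has finite colength if and only if it is not contained in $B_\infty$.
- The simple subquotients are the $B_{s+1}/B_s$, of rank $j$, and the $Z_s/Z_{s+1}$, of rank $j+1$.

The simple subquotients of $O$ have rank at most $1$.

### 2.2. Tensor fields

In this subsection $p$ is odd. Let $E$ be a homogeneous strict polynomial functor of positive degree. Its values $E(F^n)$ are finite-dimensional polynomial representations of $GL_n$. We also write $E$ for its value on the span of the $dx_i$.

The tensor fields of type $E$ form a module $E(\Omega)=O\otimes E$, on which a substitution acts through its Jacobian matrix. This construction is exact in $E$, and $\Lambda^j(\Omega)=\Omega^j$. Elements of $1\otimes E$ are called *constants*.

We use standard facts from [11, II.2, II.3, II.A]. Every $E$ has finite length. The simple functors $L(\lambda)$ are indexed by partitions and are absolutely simple. The module $L(\lambda)(F^n)$ is simple of highest weight $\lambda$ if $\lambda$ has at most $n$ rows, and is zero otherwise.

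Write $\lambda=\nu+p\mu$ with $0\le\nu_i-\nu_{i+1}<p$ for all $i$. Steinberg's tensor product theorem says that
$$L(\lambda)=L(\nu)\otimes L(\mu)^{(1)}.$$
Call $\lambda$, and $L(\lambda)$, *exceptional* if $\nu=(1^a)$ for some $a\ge0$. In that case $L(\nu)=\Lambda^a$.

**Lemma 2.** Let $L=L(\lambda)$.

(a) If $\lambda$ is not exceptional, then $L(\Omega)$ is absolutely simple.

(b) If $\lambda=(1^a)+p\mu$ with $\mu\ne\varnothing$, then $L(\Omega)$ has the filtration by submodules
$$0\subseteq B_1^a\otimes L(\mu)^{(1)}\subseteq Z_1^a\otimes L(\mu)^{(1)}\subseteq\Omega^a\otimes L(\mu)^{(1)}=L(\Omega).$$
The bottom and top factors are zero or absolutely simple. The middle factor is isomorphic to $\big((\Lambda^a\otimes L(\mu))(\Omega)\big)^{(1)}$.

*Proof.* The simplicity arguments below are unchanged by extension of scalars.

Every nonzero submodule $U$ of $L(\Omega)$ contains all constants. Indeed, take a nonzero element of $U$ and translate the variables so that it does not vanish at the origin. Its component of lowest total degree is a nonzero constant. Since $L$ is simple, linear substitutions give all the others.

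(a) Let $i$ be the last index with $\nu_i\ge2$, so that $\nu_{i+1}\le1$. As $\nu_i-\nu_{i+1}<p$, all the weights
$$\nu-m(\varepsilon_i-\varepsilon_{i+1}),\qquad 0\le m\le\nu_i-\nu_{i+1},$$
occur in $L(\nu)$. One of them has $i$-th entry $2$. Hence $L$ has a nonzero weight vector $v$ whose degree $h$ in $x_1$ is congruent to $2$ modulo $p$.

We now apply a quadratic expression in vector fields, a device familiar from the theory of tensor modules (compare [6]). Let $y,z$ be new variables. For $f\in F[y,z]$, let $\delta_f$ be the coefficient of $t$ in the substitution $x_1\mapsto x_1+tf$. It preserves $U$. On tensors whose coefficients in $O$ do not involve $x_1$,
$$\delta_f=\frac{\partial f}{\partial y}\,\iota_y+\frac{\partial f}{\partial z}\,\iota_z .$$
Here $\iota_y,\iota_z$ are the commuting $O$-linear operators given by the Lie algebra action of the elementary matrices $dx_1\mapsto dy$ and $dx_1\mapsto dz$. Therefore
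$$(2\delta_{zy}\delta_y-\delta_z\delta_{y^2})v=2z\,\iota_y^2v\in U .$$

The substitution $y\mapsto x_1$ sends $\iota_y^2v$ to $h(h-1)v=2v$, the coefficient of $tt'$ in $(1+t+t')^hv$. Substituting an arbitrary polynomial for $z$ gives $O\otimes v\subseteq U$. The set of $v'\in L$ with $O\otimes v'\subseteq U$ is stable under invertible linear substitutions, so it is all of $L$.

(b) Substitutions act on the factor $L(\mu)^{(1)}$ by matrices whose entries are $p$-th powers. So $d\otimes1$ is a module homomorphism. This gives the filtration and identifies its top factor with $B_1^{a+1}\otimes L(\mu)^{(1)}$. The isomorphism (1) turns multiplication by $f$ into multiplication by $f^p$, which identifies the middle factor.

It remains to show that $B_1^b\otimes L(\mu)^{(1)}$ is simple for $b\ge1$. The functor $\Lambda^b\otimes L(\mu)^{(1)}$ is simple, so a nonzero submodule contains all constants. Given $v\in L(\mu)^{(1)}$, it thus contains $dy_1\cdots dy_b\otimes v$ for new variables $y_i$. Hence it contains $df_1\cdots df_b\otimes v$ for all $f_i\in O$. These elements span the module. ∎

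## 3. A criterion for finite generation

Let $\Gamma=\bigoplus_d\Gamma_d$ be the unital subalgebra of $A$ generated by the commutators $[x_{i_1},\dots,x_{i_m}]$, $m\ge2$, graded by total degree. By the Poincaré–Birkhoff–Witt theorem, $A=\bigoplus_a x^a\Gamma$, where $x^a$ runs over ordered monomials [5, §4.3]. Put
$$N_d=\sum_{e\ge d}A\Gamma_e .$$
Since $[\Gamma_e,x_i]\subseteq\Gamma_{e+1}$, these are ideals with $N_dN_e\subseteq N_{d+e}$. Moreover $N_1=N_2=M_1$ and $A/N_2=O$.

The Leibniz rule and induction on $m\ge2$ give
$$[f_1,\dots,f_m]\equiv\sum_{i_1,\dots,i_m}\partial_{i_1}\bar f_1\cdots\partial_{i_m}\bar f_m\,[x_{i_1},\dots,x_{i_m}]\pmod{N_{m+1}}, \tag{3}$$
where $\bar f$ is the image of $f$ in $O$. Thus each $N_d$ is a T-ideal, and
$$N_d/N_{d+1}\cong\Gamma_d(\Omega).$$

For $d\ge2$, the T-space $N_d$ is generated by the polynomials $x_0g$, where $g$ is a multilinear product of commutators of total degree $d$ or $d+1$. Indeed, surplus left factors can be absorbed into $x_0$, and a long commutator is a value of a shorter one. So $N_d$ is finitely generated.

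Call a T-space $U\subseteq N_2$ *large* if it has finite colength in $N_2$ and contains some $N_m$. The intersection of two large T-spaces is large.

**Proposition 3.** If $p$ is odd, every T-space containing a large T-space is finitely generated.

*Proof.* We claim that every $E(\Omega)$ has a finite filtration whose factors are absolutely simple or of the form $Z^j_s/B^j_s$ with $j\ge1$.

Use induction on the degree. We may assume $E=L(\lambda)$. If $\lambda$ is not exceptional, apply Lemma 2(a). If $\lambda=(1^j)$, then $E(\Omega)=Z_0^j/B_0^j$. In the remaining case apply Lemma 2(b), the induction hypothesis for $\Lambda^a\otimes L(\mu)$, and (2). This proves the claim.

Now let $V$ contain a large T-space, and choose $m$ with $N_m\subseteq V$. By the claim, $N_2/N_m$ has a filtration of the above kind. In each factor, $V\cap N_2$ induces a submodule of finite colength, which is cyclic by simplicity or by Lemma 1. Also $N_m$ is finitely generated, and $V/(V\cap N_2)\subseteq O$ is cyclic. Hence $V$ is finitely generated. ∎

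## 4. Calculations modulo $T$

In this section $p$ is arbitrary. We use the following facts, valid in every characteristic [2, Propositions 3.1 and 3.2]. Modulo $T$, commutators are central and $[a,b][c,d]$ is alternating in $a,b,c,d$. The elements
$$x^a[x_{i_1},x_{i_2}]\cdots[x_{i_{2k-1}},x_{i_{2k}}],\qquad i_1<\dots<i_{2k},$$
form a basis of $A/T$.

It follows that $M_k=T+N_{2k}$ and $\bigcap_kM_k=T$. By (3), replacing $[x_i,x_j]$ with $dx_i\wedge dx_j$ gives a module isomorphism
$$M_k/M_{k+1}\cong\Omega^{2k}.$$
For a T-space $V$, let $\operatorname{gr}_kV\subseteq\Omega^{2k}$ be the image of $V\cap M_k$. Note also that
$$T=\langle x_0[x_1,x_2,x_3]\rangle,\qquad M_k=T+\langle x_0[x_1,x_2]\cdots[x_{2k-1},x_{2k}]\rangle .$$

Let $A_{(p)}$ be the sum of the components of $A$ whose degree in every variable is divisible by $p$.

**Lemma 4.** We have $A_{(p)}\subseteq C$, and $\operatorname{gr}_kK_k=B_1^{2k}$ for $k\ge1$.

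*Proof.* Modulo $T$, in a product containing the factor $[a,b]$, the elements $a$ and $b$ commute with everything. So $q(a,b)$ is central modulo $T$. So is $u^p$, because $[u^p,v]\equiv pu^{p-1}[u,v]$. Congruences modulo $D$ may be multiplied by such central elements.

The following congruences hold modulo $D$:
$$\begin{aligned}
(u+v)^p&\equiv u^p+v^p,\\
q(f,g)&\equiv-q(g,f),\\
q(f+h,g)&\equiv q(f,g)+q(h,g),\\
u^pq(fh,g)&\equiv(uf)^pq(h,g)+(uh)^pq(f,g).
\end{aligned}$$
The first is Jacobson's formula, and the second is clear. In the third, the difference of the two sides is congruent modulo $T$ to $[wg^{p-1},g]$, where
$$w=\sum_{0<i<p}\tfrac1p\tbinom pi f^ih^{p-i}.$$

For the fourth, the Leibniz rule gives $q(fh,g)\equiv f^pq(h,g)+h^pq(f,g)$ modulo $T$. For odd $p$ we have $(uf)^p\equiv u^pf^p$, and we are done. For $p=2$ we have $(uf)^2\equiv u^2f^2+q(u,f)$. The extra terms then add up to $ufhg\,([u,f][h,g]+[u,h][f,g])$, which lies in $T$.

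Since $(u[a,b]v)^p\in T$, the first congruence shows that the $p$-th power of a word depends, modulo $D$, only on its weight. The four congruences therefore show that $\langle z_j\rangle$ is spanned modulo $D$ by the elements
$$z_{a,I}=(x^a)^p\,q(x_{i_1},x_{i_2})\cdots q(x_{i_{2j-1}},x_{i_{2j}}),\qquad I=\{i_1<\dots<i_{2j}\}.$$
Their images $x^{pa}x_I^pe_I$ form a basis of the part of $\Omega^{2j}$ of level at least $1$. So, as $j$ varies, the $z_{a,I}$ form a basis of $A_{(p)}$ modulo $T$. In particular $A_{(p)}\subseteq C$.

Next we show that $D\cap A_{(p)}\subseteq T$. Modulo $T$, the space $[A,A]$ is spanned by the elements
$$[x^ag,x_i]\equiv\sum_l a_l\,(x^a/x_l)[x_l,x_i]\,g,$$
where $g$ is a product of commutators of variables. The $l$-th term vanishes if $l=i$ or if $x_l$ occurs in $g$. Otherwise $a_l$ is the degree of the whole element in $x_l$, which is zero in $F$ for an element of $A_{(p)}$.

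Consequently every element of $K_k\cap A_{(p)}$ is congruent modulo $M_{k+1}$ to a combination of the $z_{a,I}$ with $|I|<2k$. If the element lies in $M_k$, this combination is zero. So $\operatorname{gr}_kK_k$ has only weights of level $0$, and it lies in $B_1$ by Lemma 1.

Equality holds because $[x_1,x_2]g\equiv[x_1g,x_2]\pmod T$ for $g=[x_3,x_4]\cdots[x_{2k-1},x_{2k}]$. ∎

The image of $q_k^{(s)}$ in $\Omega^{2k}$ is $b_s$. Lemmas 1 and 4 thus give
$$(K_k+M_k)/K_k\cong\Omega^{2k}/B_1,\qquad R_k/K_k\cong B_\infty/B_1,\qquad \operatorname{gr}_kR_k=B_\infty . \tag{4}$$

**Lemma 5.** Let $1\le k\le\infty$, and put $M_\infty=T$. If a T-space $V\supseteq D$ is not contained in $C+M_k$, then $V\supseteq M_j$ for some $j<k$.

*Proof.* Take a multihomogeneous $f\in V\setminus(C+M_k)$. By Lemma 4, its degree $m$ in some variable $x$ is prime to $p$. Substitute $x\mapsto x+y$, with $y$ new, and take the part linear in $y$. Modulo $[A,A]$ it equals $yg$, where $g$ does not involve $y$. Thus $yg\in V$. Setting $y=x$ gives $mf\equiv xg$ modulo $[A,A]$, so $g\notin M_k$.

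The T-space $G=\langle g\rangle+T$ satisfies $AG\subseteq V$. Let $j<k$ be maximal with $G\subseteq M_j$. Then $\operatorname{gr}_jG\ne0$, so it contains $dx_1\cdots dx_{2j}$ (or $1$, if $j=0$). In this weight $M_{j+1}$ coincides with $T$. Hence $[x_1,x_2]\cdots[x_{2j-1},x_{2j}]\in G$, and $M_j\subseteq V$. ∎

**Lemma 6.** Let $V\not\subseteq R_k$ be a T-space. Let $Y\subseteq M_k$ be a T-space such that $A/Y$ has no simple subquotient of rank $2k+1$. Then the image of $V\cap Y$ in $\Omega^{2k}$ is $Z_s$ for some $s$. The hypothesis on $Y$ holds for $Y=M_k$.

*Proof.* Put $W=V+R_k$. We first show that $\operatorname{gr}_kW\supsetneq B_\infty$. If $W\not\subseteq C+M_k$, then $W\supseteq M_k$ by Lemma 5. Otherwise $K_k\subseteq W\subseteq K_k+M_k$, and the assertion follows from (4) and $W\ne R_k$.

By Lemma 1, $W/R_k$ therefore has a simple subquotient of rank $2k+1$. If $V\cap Y\subseteq R_k$, then $W/R_k$ would be a quotient of $V/(V\cap Y)\subseteq A/Y$, contrary to the hypothesis. So $V\cap Y\not\subseteq R_k$. Since $R_k$ contains the full preimage of $B_\infty$ in $M_k$, the image of $V\cap Y$ is some $Z_s$.

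Finally, $A/M_k$ is filtered by $\Omega^0,\Omega^2,\dots,\Omega^{2k-2}$. Its simple subquotients thus have rank at most $2k-1$. ∎

## 5. Proof of Theorem A

**Proposition 7.** Let $V$ be a T-space contained in neither $R_1$ nor $R_2$. Then $[A,A]\subseteq V$. If $p\le3$, then also $T\subseteq V$.

*Proof.* By Lemma 6, $\operatorname{gr}_1V$ contains $B_\infty^2$. In particular $V\cap N_2$ has a nonzero element of weight $(1,1)$. Hence $[x_1,x_2]\in V$.

*The case $p=2$.* There is an $f(x,y)\in V\cap N_2$ of weight $(2,2)$ with image $b_1$ in $\Omega^2$. By Lemma 4, $f\notin[A,A]$. Up to cyclic permutation, the only words of this weight are $x^2y^2$ and $xyxy$. Since $f\in N_2$, it follows that $x^2y^2-xyxy\in V$.

Substitute $x\mapsto x+z$ and take the part linear in $z$. Modulo $[A,A]$ it is
$$z(xy^2-2yxy+y^2x)=z[x,y,y].$$
The linearization $\ell(x;y,w)=[x,y,w]+[x,w,y]$ of $[x,y,y]$ satisfies
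$$\ell(x;y,w)-\ell(y;x,w)=3[x,y,w].$$
So $z[x,y,w]\in V$, that is, $T\subseteq V$.

*The case $p=3$.* The module $A/N_4$ is filtered by $O$, $\Omega^2$ and $\Gamma_3(\Omega)$. Since $\Gamma_3$ vanishes in one variable, its composition factors are among $\Lambda^3$ and $L(2,1)$. By Lemma 2(a), $L(2,1)(\Omega)$ is simple, and it has rank $2$. So all simple subquotients of $A/N_4$ have rank at most $4$.

Lemma 6 therefore applies with $k=2$ and $Y=N_4$. It gives a multilinear $g(x_1,\dots,x_4)\in V\cap\Gamma_4$ with image $dx_1dx_2dx_3dx_4$.

Let $u=[x_1,x_2][x_3,x_4]$, and let $\tau$ permute $x_2,x_3,x_4$ cyclically. Lie elements of degree $4$ lie in $T\cap[A,A]$. Modulo these elements,
$$g=(c_0+c_1\tau+c_2\tau^2)u,\qquad c_0+c_1+c_2=1 .$$
In characteristic $3$ we have $(c_0+c_1\tau+c_2\tau^2)^3=1$. Hence $u\in V$. Finally $u\equiv x_4[x_1,x_2,x_3]$ modulo $[A,A]$, so $T\subseteq V$. ∎

*Proof of Theorem A.* Let $\mathcal L$ be the list $C,R_1,R_2,\dots$.

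*The members of $\mathcal L$ are pairwise incomparable.* By (4), $z_k\notin R_k$. On the other hand, $z_k$ lies in $C$ and in every $R_l$ with $l\ne k$. For $l>k$ this holds by definition, and for $l<k$ it holds because $z_k\in M_{l+1}$. Also $R_k\not\subseteq C$, because $C$ is central modulo $T$ and $M_{k+1}$ is not.

*No member is finitely generated.* For $R_k$ this follows from (4). If $C$ were finitely generated, it would lie in some $K_k\subseteq R_k$, which we have just excluded.

*A T-space $V\supseteq T$ contained in no member of $\mathcal L$ is finitely generated.* By Proposition 7, $V\supseteq D$. By Lemma 5, $V$ contains some $M_m$, which is finitely generated. The modules $\operatorname{gr}_kV$, $0\le k<m$, are cyclic by Lemmas 1 and 6. So $V$ is finitely generated.

Hence a limit T-space containing $T$ lies in a member of $\mathcal L$, and equals it by maximality. Conversely, each member of $\mathcal L$ lies in a limit T-space. That T-space contains $T$, so it is a member of $\mathcal L$, and the two coincide by incomparability. This proves part 1.

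Now let $p\le3$, and let $V$ be limit. If $V$ lies in $R_1$ or $R_2$, it equals that T-space. Otherwise $V\supseteq T$ by Proposition 7, and part 1 applies. This proves part 2. ∎

## 6. Proof of Theorem B

From now on $p\ge5$ and $n=2p+2$.

### 6.1. The trace filtration

Let $Y_0,Y_1,\dots$ be generic traceless $2\times2$ matrices, and let $P=\bigoplus_d P_d$ be the polynomial ring in their entries. Linear substitutions of the $Y_i$ make each $P_d$ a polynomial functor. For $f\in A$ put
$$\operatorname{Tr}f=\operatorname{tr}f(x_0+Y_0,\,x_1+Y_1,\dots)\in O\otimes P,$$
where the $x_i$ on the right are commuting scalars. Define
$$J_d=\{f\in A:\operatorname{Tr}f\in O\otimes P_{\ge d}\}.$$
For $f\in J_d$, let $\sigma_d(f)$ be the component of $\operatorname{Tr}f$ in $O\otimes P_d$.

A substitution $x_i\mapsto f_i$ changes $\operatorname{Tr}f$ by replacing $x_i$ and $Y_i$ with the scalar and traceless parts of $f_i(x+Y)$. Up to terms of higher degree in the $Y_j$, these parts are $\bar f_i$ and $\sum_j(\partial_j\bar f_i)Y_j$. So $J_d$ is a T-space, and
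$$\sigma_d:J_d\to P_d(\Omega)$$
is a module homomorphism with kernel $J_{d+1}$.

For $g\in\Gamma_d$ we have $g(x+Y)=g(Y)$. Hence $N_d\subseteq J_d$ and
$$\sigma_d(ug)=\bar u\otimes\operatorname{tr}g(Y)\qquad(u\in A,\ g\in\Gamma_d). \tag{5}$$
Since $\sigma_0(f)=2\bar f$, we have $J_1=N_2$.

Let $P^{\rm tr}\subseteq P$ be the subalgebra generated by traces of words in the $Y_i$. Let $Q=\bigoplus_d Q_d$ consist of the elements of $P^{\rm tr}$ that vanish whenever all the $Y_i$ are multiples of one matrix. Each $Q_d$ is a subfunctor of $P_d$. Elements of $N_2$ vanish on commuting matrices, so
$$\sigma_d(J_d)\subseteq Q_d(\Omega)\qquad(d\ge1). \tag{6}$$

Traceless $2\times2$ matrices satisfy $uv+vu=\operatorname{tr}(uv)$. Thus in three variables $P^{\rm tr}$ is generated by the $\operatorname{tr}(Y_iY_j)$ and $\operatorname{tr}(Y_1Y_2Y_3)$. In two variables it is the polynomial ring in
$$\alpha=\operatorname{tr}Y_1^2,\qquad\beta=\operatorname{tr}Y_1Y_2,\qquad\gamma=\operatorname{tr}Y_2^2 .$$
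On proportional pairs, $(\alpha,\beta,\gamma)$ takes the values $(s^2c,\,stc,\,t^2c)$ with $s,t,c\in F$. Hence
$$Q(F^2)=\Delta\,F[\alpha,\beta,\gamma],\qquad\Delta=\alpha\gamma-\beta^2. \tag{7}$$

The matrix $w=[Y_1,Y_2]$ anticommutes with $Y_1$ and $Y_2$, and $w^2=-\Delta$. So $[w,u,v]=2\operatorname{tr}(uv)\,w$ for $u,v\in\{Y_1,Y_2\}$. It follows that, for $u_i,v_i\in\{Y_1,Y_2\}$,
$$\operatorname{tr}\big([w,u_1,v_1,\dots,u_m,v_m]\,w\big)=-2^{m+1}\Delta\prod_{i=1}^m\operatorname{tr}(u_iv_i).$$
Therefore
$$\text{every element of }Q_d(F^2)\text{ equals }\operatorname{tr}g(Y)\text{ for some }g\in\Gamma_d. \tag{8}$$

**Lemma 8.** For $4\le d<n$, the functor $Q_d$ has no exceptional composition factor. The functor $Q_n$ has the composition factor
$$L(p+1,p+1)=\Lambda^2\otimes(\Lambda^2)^{(1)},$$
and all its exceptional composition factors are isomorphic to this one.

*Proof.* Let $L(\lambda)$, with $\lambda=(1^a)+p\mu$, be a composition factor of $Q_d$, where $4\le d\le n$.

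Traceless $2\times2$ matrices form a space of dimension three. So antisymmetrization in $Y_1,\dots,Y_4$ kills every element of $P$ that is linear in each of these four matrices. If $a\ge4$, it acts as $24\ne0$ on $dx_1\cdots dx_a\otimes v\in L(\lambda)$, where $v\in L(\mu)^{(1)}$ is a weight vector in other variables. Hence $a\le3$.

By (7), every weight $(i,j)$ of $Q(F^2)$ has $i,j\ge2$ and $i+j$ even. In particular $\lambda$ has at least two rows. Since $|\mu|\le2$, the candidates for $\lambda$ are
$$(p+1,1),\quad(2p+1,1),\quad(p+1,p),\quad(p+1,1,1),\quad(p,p),\quad(p+1,p+1).$$
The same condition on weights excludes the first three.

*The partition $(p+1,1,1)$.* Since $p$ is odd, the component of $P^{\rm tr}$ of this weight is spanned by
$$\alpha^{(p+1)/2}\operatorname{tr}(Y_2Y_3)\quad\text{and}\quad\alpha^{(p-1)/2}\operatorname{tr}(Y_1Y_2)\operatorname{tr}(Y_1Y_3).$$
Both are fixed by the transposition of $Y_2$ and $Y_3$. This transposition acts as $-1$ on the highest weight vector of $L(p+1,1,1)=\Lambda^3\otimes(\Lambda^1)^{(1)}$. So this factor does not occur.

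*The partition $(p,p)$.* The module $L(p,p)(F^2)$ is trivial for $SL_2$. Let $\chi_m$ be the character of $\operatorname{Sym}^mF^2$. By (7), $Q_{2p}(F^2)$ has the $SL_2$-character of $\operatorname{Sym}^{p-2}(\operatorname{Sym}^2F^2)$, namely
$$\chi_{2p-4}+\chi_{2p-8}+\dots+\chi_2 .$$
For $m<p$ the character $\chi_m$ is simple. For $p\le m\le2p-2$ it is the sum of the simple characters of highest weights $m$ and $2p-2-m$. So the trivial character does not occur, and this factor is excluded.

*The partition $(p+1,p+1)$.* The element $\Delta^{(p+1)/2}$ spans a $GL_2$-submodule of $Q_n(F^2)$ isomorphic to $\det^{p+1}$. So this factor does occur. ∎

### 6.2. Two maps to 4-forms

Put $H=\Omega^4/B_1^4$ and $H_\infty=B^4_\infty/B^4_1$.

**Proposition 9.** There are a large T-space $U_1\supseteq J_{n+1}$ and a homomorphism $\varphi_1:U_1\to H$ that vanishes on $J_{n+1}$ and has image $Z^4_1/B^4_1$.

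*Proof.* The T-space $N_2$ is generated by $x_1[x_2,x_3]$, whose trace is the alternating trilinear form $\operatorname{tr}(Y_1[Y_2,Y_3])$. So $N_2=J_3$, and $J_3/J_4$ is a homomorphic image of the simple module $B_1^3$.

For $4\le d<n$, the module $J_d/J_{d+1}$ has finite length by (6), Lemma 8 and Lemma 2(a). Hence $J_n$ has finite colength in $N_2$.

Let $L=L(p+1,p+1)$. In a composition series of $Q_n$, take the topmost factor $E'/E''$ isomorphic to $L$. By Lemma 8, $Q_n/E'$ has no exceptional factor. By Lemma 2(a), the T-space
$$U'=\{f\in J_n:\sigma_n(f)\in E'(\Omega)\}$$
therefore has finite colength in $N_2$. It contains $J_{n+1}\supseteq N_{n+1}$.

Let $\rho:U'\to L(\Omega)$ be the map induced by $\sigma_n$. We claim that it is onto. Since $L(F^2)\ne0$, we can choose an element of $E'(F^2)\setminus E''(F^2)$. Let $v\neq0$ be its image in $L$. By (8) and (5), the image of $\rho$ contains $O\otimes v$. As $L$ is simple, linear substitutions show that the image is all of $L(\Omega)$.

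Now put
$$U_1=\rho^{-1}\big(Z_1^2\otimes(\Lambda^2)^{(1)}\big).$$
By Lemma 2(b), $U'/U_1$ is simple, so $U_1$ is large. Define $\varphi_1$ as the composite of the surjections
$$U_1\longrightarrow Z_1^2\otimes(\Lambda^2)^{(1)}\longrightarrow\big((\Lambda^2\otimes\Lambda^2)(\Omega)\big)^{(1)}\longrightarrow(\Omega^4)^{(1)}\cong Z_1^4/B_1^4 .$$
They are given, in order, by $\rho$, Lemma 2(b), exterior multiplication and (1). ∎

The second map comes from (4):
$$\varphi_2:K_2+M_2\longrightarrow H,\qquad \ker\varphi_2=K_2,\qquad\varphi_2^{-1}(H_\infty)=R_2 .$$
The T-space $U_2=(K_2+M_2)\cap N_2$ contains $M_2$ and $z_1$. So $N_2/U_2$ is a quotient of $\Omega^2/Z^2_1$, and $U_2$ is large. Both maps are thus defined on the large T-space
$$U=U_1\cap U_2 .$$

The standard polynomial separates the two maps. Let
$$s_4=\sum_{\pi\in S_4}\operatorname{sgn}(\pi)\,x_{\pi(1)}x_{\pi(2)}x_{\pi(3)}x_{\pi(4)},\qquad \Sigma=\langle x_0s_4\rangle .$$
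By the Amitsur–Levitzki theorem, $s_4$ vanishes on $2\times2$ matrices over commutative rings. So $\Sigma\subseteq J_{n+1}$. On the other hand,
$$s_4\equiv6[x_1,x_2][x_3,x_4]\pmod T,$$
and $6\ne0$ in $F$. Hence
$$\Sigma\subseteq U\cap M_2,\qquad\varphi_1(\Sigma)=0,\qquad\varphi_2(\Sigma)=H. \tag{9}$$

### 6.3. The family

For $c\in F$ define the T-space
$$W_c=\{f\in U:\ \varphi_2(f)-c\,\varphi_1(f)\in H_\infty\}.$$
It contains $N_{n+1}$, on which both maps vanish.

By (9), the map $\varphi_2-c\varphi_1:U\to H$ is onto. So $W_c$ maps onto $H_\infty$ and is not finitely generated. Moreover
$$U/W_c\cong\Omega^4/B_\infty^4 .$$
Choose a limit T-space $V_c\supseteq W_c$. Since $W_0\subseteq R_2$, we may and do choose $V_0=R_2$.

*We have $V_c\cap U=W_c$.* Every nonzero submodule of $\Omega^4/B_\infty^4$ has finite colength. If $V_c\cap U$ were larger than $W_c$, it would therefore be large. Then $V_c$ would be finitely generated by Proposition 3, a contradiction.

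*The $V_c$ are pairwise distinct.* Since $U$ has finite colength in $U_1$, the image $\varphi_1(U)$ has finite colength in $Z_1^4/B_1^4$. So there is an $f\in U$ with $\varphi_1(f)\notin H_\infty$. Given $c$, we can by (9) add an element of $\Sigma$ to $f$ so that $\varphi_2(f)=c\varphi_1(f)$, without changing $\varphi_1(f)$. Then $f\in W_c$, but $f\notin W_{c'}$ for $c'\ne c$. Hence $V_c\cap U\ne V_{c'}\cap U$.

*For $c\ne0$ we have $T\not\subseteq V_c$.* Suppose $T\subseteq V_c$. By Theorem A(1), $V_c$ is $C$ or some $R_k$.

The polynomial $x_0s_4[x_5,x_6]$ lies in $J_{n+1}\cap M_3$, so both maps kill it and it belongs to $W_c$. Together with $T$ it generates $M_3$. Thus $M_3\subseteq V_c$. This excludes $C$, which is central modulo $T$. It also excludes $R_k$ for $k\ge3$, since then $z_k\in M_3\setminus R_k$.

By (9), $\Sigma\not\subseteq W_c=V_c\cap U$. So $M_2\not\subseteq V_c$, which excludes $R_1$. Hence $V_c=R_2=V_0$, and $c=0$.

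This proves Theorem B. ∎

**Remark.** For $p\ge5$ we do not claim that $C$, the $R_k$ and the $V_c$ exhaust the limit T-spaces. Finite base fields are not treated here.
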